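\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\teff}{\theta_{\rm eff}}
\newcommand{\met}{E_T^{\rm miss}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\uv}[1]{\hat{\mathbf{#1}}}

\begin{document}

\title{\bf Top Polarization in Stop Decays\\ without a Production Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The helicity of the top quark in $\tilde t\to t\tilde\chi^0$ probes stop mixing, but it is defined in the stop rest frame, which cannot be reconstructed at the LHC. Existing analyses therefore rely on a model of stop production and on assumed superpartner masses. We derive sum rules that remove this reliance. For inclusive samples, a known weight makes the standard hadronic and leptonic angular moments exactly independent of the stop velocity. For samples with cuts, we show that the top polarization above a momentum threshold equals the stop-frame helicity times a known average over the measured top spectrum above the same threshold. This relation holds for any stop spectrum and accommodates cuts on missing energy and transverse mass. With the $b$ quark as spin analyzer, and before cuts on the top decay products, its statistical error exceeds that of a perfectly calibrated moment by at most 8\%. The sum rules determine the helicity uniquely even if no superpartner mass is known. All results are analytic and assume narrow widths and a two-body stop decay.
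\end{abstract}

\section{Introduction}

If supersymmetry is found at the TeV scale, the mixing of the two scalar tops will be among the most important quantities to measure, since it controls a large part of the radiative correction to the Higgs mass. Perelstein and Weiler~\cite{PW} proposed to measure it through the polarization of the top in $\tilde t\to t\tilde\chi^0$. They introduced an effective mixing angle $\teff$ and two forward-backward asymmetries sensitive to it. The asymmetries were converted into $\teff$ by straight lines fitted to simulated events. The coefficients of these lines depend on the stop and neutralino masses, on the cuts, and on the velocity distribution of the stops.

Later work supplied energy-fraction and jet-substructure observables~\cite{Shelton,KSW,Berger}, an optimal hadronic spin analyzer~\cite{Tweedie}, and detailed collider studies~\cite{BMN,BGHN,Lahiri}. The effect of the stop's motion is also well understood. It rotates the top spin away from the laboratory helicity axis, and the resulting dilution is known in closed form for each stop velocity~\cite{Shelton,AGS,CJS}. It is not small: at the benchmark points of Ref.~\cite{AGS} it removes a third of the polarization. To apply these formulas, one folds them with a predicted velocity distribution. The result then depends on the assumed masses, on initial-state radiation, and on any contribution from gluino cascades.

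Several ideas point toward a measurement without this input. The closest is the weight function method of Kawabata, Shimizu, Sumino and Yokoya~\cite{KSSY}. It constructs averages over the energy of a massless lepton that do not depend on the velocity of a scalar parent, and it could be applied to stops of known mass. Cuts on the decay products spoil the independence, however, and are corrected by simulation. The energy-peak method~\cite{AFK} uses the same isotropy to measure masses. In cosmic-ray physics it has long been known that the muon polarization from a power-law pion spectrum is fixed by the spectral index~\cite{muons}. Spin tomography without a production template has recently been developed for final states with missing neutrinos~\cite{Ai}.

In this paper we show that the dilution can be obtained from the selected events themselves. Our main result is the sum rule~\eqref{eq:main}, with the weight~\eqref{eq:a}. It is exact for every stop spectrum, and it involves only tops above a threshold, which may vary from event to event. To our knowledge, no earlier determination of the polarization is independent of the production model in the presence of such cuts.

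Section~\ref{sec:incl} treats inclusive samples and gives closed-form calibrations for weighted versions of both observables of Ref.~\cite{PW}. Section~\ref{sec:cuts} derives the sum rule with cuts and bounds its statistical error. Section~\ref{sec:mix} shows how $\teff$ follows without external mass measurements. We discuss the limitations in Section~\ref{sec:conc}. Two appendices contain the longer calculations.

\section{Polarized Tops from Moving Stops}
\label{sec:incl}

Let $M$ be the stop mass, and let $v$ and $u$ be the four-velocities of the stop and the top. In the stop frame the top has a fixed rapidity $\rho>0$,
\begin{equation}
u\cdot v=\cosh\rho=\frac{M^2+m_t^2-m_\chi^2}{2Mm_t}\,.
\end{equation}
By rotational symmetry, its mean spin vector lies along its direction of flight in that frame:
\begin{equation}
S=P\,n\,,\qquad n=\frac{u\cosh\rho-v}{\sinh\rho}\,.
\label{eq:spin}
\end{equation}
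For a vertex proportional to $\cos\teff P_L+\sin\teff P_R$, in the conventions of Ref.~\cite{PW}, the helicity is
\begin{equation}
P=-\frac{p_\chi\cos2\teff}{E_\chi+m_\chi\sin2\teff}\,,\qquad
E_\chi=M\cosh\rho-m_t\,,\quad p_\chi=M\sinh\rho\,.
\label{eq:P}
\end{equation}
The relative sign in the denominator depends on the sign convention for $m_\chi$. It plays no role in the measurement of $P$.

In the top rest frame, the distribution of the observed decay configuration $\Omega$ is linear in the spin:
\begin{equation}
d\Gamma_0(\Omega)\,\bigl[1+\mathbf S\cdot\mathbf h(\Omega)\bigr]\,,
\label{eq:decay}
\end{equation}
where $d\Gamma_0$ is normalized and rotationally invariant. If only the direction of one daughter is kept, then $\mathbf h=\kappa\,\uv p$. At tree level $\kappa_\ell=1$ and $\kappa_b=-(m_t^2-2m_W^2)/(m_t^2+2m_W^2)\simeq-0.39$. For antitops both $P$ and $\mathbf h$ change sign if CP is conserved, so the two samples can be combined.

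We work in the narrow-width approximation and use only one property of the production process. Because the stop is a scalar, its decay is isotropic in its rest frame and, at fixed $v$, independent of the rest of the event. Each identity below is proved at fixed $v$, and so it survives any average over $v$.

\subsection{Light-Cone Fractions}

Fix a future-directed null vector $k$, for example along the beam. Consider any Lorentz-invariant function of $k$ and the top decay momenta that is unchanged when $k$ is rescaled. The light-cone fractions $p_i\cdot k/p_j\cdot k$ are examples. We claim that its distribution is independent of $v$, and is that of a top with polarization
\begin{equation}
\lambda=P\,B(\rho)\,,\qquad B(\rho)\equiv\coth\rho-\frac{\rho}{\sinh^2\rho}\,,
\label{eq:lambda}
\end{equation}
along the axis $\uv z=-\uv k$ of the top rest frame.

To see this, note that the function is invariant under rotations of the decay products about $\uv z$. Its distribution therefore depends on the spin only through $\mathbf S\cdot\uv z=S\cdot k/u\cdot k$. The dependence is linear, so this quantity may be replaced by its mean. In the stop frame, $u\cdot k/v\cdot k=\cosh\rho+t\sinh\rho$ with $t$ uniform on $[-1,1]$. Hence
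\begin{equation}
\av{\frac{v\cdot k}{u\cdot k}}=\frac{\rho}{\sinh\rho}\,,\qquad
\av{\frac{n\cdot k}{u\cdot k}}=B(\rho)\,,
\label{eq:avg}
\end{equation}
which proves the claim.

The energy-fraction distributions of Ref.~\cite{Shelton} were derived for infinitely boosted tops. We see that they hold exactly at any boost, once energies are replaced by $p\cdot k$ and the polarization by $\lambda$. The function $B$ is the infinite-boost limit of the dilution factor of Ref.~\cite{AGS}. Its expansion in $\beta=\tanh\rho$ is $B=\sum_{j\ge1}2\beta^{2j-1}/(4j^2-1)$, so that $0<B(\rho)<\tanh\rho$.

\subsection{Weighted Angular Moments}

Since $k$ is arbitrary, we can average over its laboratory direction in each event. Let $U$ be a four-velocity with laboratory rapidity $Y$, and let $L$ be a unit spacelike vector orthogonal to $U$. Let $\theta$ be the angle, in the rest frame of $U$, between $L$ and the direction of flight. The part of $L$ transverse to the flight direction drops out of the average. For the remaining part we use Eq.~\eqref{eq:avg}, with the laboratory in the role of the stop. Thus
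\begin{equation}
\int\frac{d\Omega_k}{4\pi}\,\frac{L\cdot k}{U\cdot k}=B(Y)\cos\theta\,.
\end{equation}

For a hadronic top, take $U=u$ and let $L$ point along the $b$ quark. Then $\theta$ is the angle $\theta_b$ of Ref.~\cite{PW}, and
\begin{equation}
\av{B(Y_t)\cos\theta_b}=\tfrac13\,\kappa_b\,P\,B(\rho)\,.
\label{eq:had}
\end{equation}

For a semileptonic top, take $U=(p_\ell+p_b)/m_{b\ell}$ and $L=(p_\ell-p_b)/m_{b\ell}$. Then $\theta$ is the angle $\theta_l$ of Ref.~\cite{PW}, which is defined in the $b\ell$ rest frame and does not require the neutrino. Appendix~\ref{app:lep} shows that, at tree level with a massless $b$ quark and at fixed $m_{b\ell}$,
\begin{equation}
\av{B(Y_{b\ell})\cos\theta_l}=c\,B(\xi)+K\,P\,B(\rho)\,,
\label{eq:lep}
\end{equation}
where $\xi=\ln(m_t/m_{b\ell})$, $c=2m_W^2/(m_t^2-m_{b\ell}^2)-1$, and
\begin{equation}
K=\frac{c\,(\sinh\xi+c\cosh\xi)\,B'(\xi)+(1-c^2)\,B(\xi)/\sinh\xi}{2\,(\cosh\xi+c\sinh\xi)}\,.
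\label{eq:K}
\end{equation}
For $m_t=172.5$~GeV, $m_W=80.4$~GeV and $m_{b\ell}=100$~GeV, the right side of Eq.~\eqref{eq:lep} is $-0.12+0.26\,\lambda$. Both the offset and the slope are now calculated, and neither depends on stop production.

\section{Top Polarization in the Presence of Cuts}
\label{sec:cuts}

A realistic selection removes tops preferentially in some directions of the stop frame, and Eqs.~\eqref{eq:had} and~\eqref{eq:lep} then fail. We now derive a relation that survives. The polarimeter is a hadronic top. The other stop may decay in any way, so the lepton-plus-jets final state of Ref.~\cite{PW} is included.

\subsection{Kinematics}

Choose a unit four-vector $e$. If $e$ is timelike and future-directed, set $\psi=\cosh$ and take the upper signs below. If it is spacelike, set $\psi=\sinh$ and take the lower signs. Define rapidities $y$ and $x$ for the top and the stop, and a unit spin axis $s$ orthogonal to $u$, by
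\begin{equation}
\pm u\cdot e=\psi(y)\,,\qquad \pm v\cdot e=\psi(x)\,,\qquad s=\frac{\psi(y)\,u\mp e}{\psi'(y)}\,,
\end{equation}
with $x,y\ge0$ in the timelike case. For $e=(1,\mathbf 0)$, we have $m_t\cosh y=E_t$, and $s$ is the laboratory helicity axis. For $e=(0,\uv e)$, we have $m_t\sinh y=\mathbf p_t\cdot\uv e$.

Isotropy makes $\psi(y)$ uniform between $\psi(x-\rho)$ and $\psi(x+\rho)$. At fixed $x$, the distribution of $y$ is therefore
\begin{equation}
\frac{\psi'(y)\,dy}{2\sinh\rho\;\psi'(x)}\,,\qquad x-\rho<y<x+\rho\,,
\label{eq:box}
\end{equation}
with lower limit $|x-\rho|$ in the timelike case. By Eq.~\eqref{eq:spin}, the spin component along $s$ is $P\,D(x,y)$, where
\begin{equation}
D(x,y)=\frac{\cosh\rho\;\psi(y)-\psi(x)}{\sinh\rho\;\psi'(y)}\,.
\label{eq:D}
\end{equation}
This is the cosine of the angle between $n$ and $s$, so $|D|\le1$.

The spin component is estimated in each event by
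\begin{equation}
\sigma=\frac{3\,\mathbf h\cdot\uv s}{\kappa^2}\,,\qquad \kappa^2\equiv\int d\Gamma_0\,|\mathbf h|^2\,.
\end{equation}
At fixed $u$ and $v$, Eq.~\eqref{eq:decay} gives $\av\sigma=PD$ and $\av{\sigma^2}=3/\kappa^2$. The difficulty is that $D$ depends on the unobserved $x$.

\subsection{The Sum Rule}

Let $w(y)$ be any bounded, piecewise continuous weight that vanishes below a threshold $y_c$, with $y_c\ge0$ in the timelike case. Define
\begin{equation}
V(y)=\psi'(y)J(y)\,,\qquad J(y)=\int_{-\infty}^y w(y')\,dy'\,,
\end{equation}
and
\begin{equation}
a(y)=\frac{1}{\psi'(y)}\Bigl[V'(y)-V(y)\coth\rho+2\sum_{j\ge1}V'(y-2j\rho)\Bigr]\,.
\label{eq:a}
\end{equation}
The sum has finitely many nonzero terms, and $a$ also vanishes below $y_c$. Then, for every distribution of stop velocities,
\begin{equation}
\boxed{\;\av{w(y)\,\sigma}=P\,\av{a(y)}\;}
\label{eq:main}
\end{equation}
Both averages involve only measured quantities, and only events with $y>y_c$.

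To prove this, we show that $wD$ and $a$ have the same mean at each $x$. For all real $x$, define
\begin{equation}
\Lambda(x)=\int_{x-\rho}^{x+\rho}\!dy\,w(y)\,\frac{\cosh\rho\;\psi(y)-\psi(x)}{\sinh\rho}\,,\qquad
I(x)=\Lambda(x)-\int_{x-\rho}^{x+\rho}\!dy\,A(y)\,,
\end{equation}
where $A=a\psi'$. The addition formulas are
\[
\psi(y\mp\rho)=\psi(y)\cosh\rho\mp\psi'(y)\sinh\rho\,,\qquad
\psi'(y\mp\rho)=\psi'(y)\cosh\rho\mp\psi(y)\sinh\rho\,.
\]
The first shows that the fraction in $\Lambda$ equals $\psi'(y)$ at the upper limit and $-\psi'(y)$ at the lower limit. Hence
\begin{equation}
\Lambda'(x)=(w\psi')(x+\rho)+(w\psi')(x-\rho)-\frac{\psi'(x)}{\sinh\rho}\bigl[J(x+\rho)-J(x-\rho)\bigr]\,.
\end{equation}
We use the second formula to expand $\psi'(x)$ about $x+\rho$ and $x-\rho$ in the respective terms. Since $V'=w\psi'+J\psi$, the condition $I'(x)=0$ becomes
\begin{equation}
A(x+\rho)-A(x-\rho)=(V'-V\coth\rho)(x+\rho)+(V'+V\coth\rho)(x-\rho)\,.
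\label{eq:diff}
\end{equation}
Equation~\eqref{eq:a} satisfies this, because the sum telescopes. The function $I$ is absolutely continuous and vanishes for $x<y_c-\rho$, so it vanishes everywhere.

By Eqs.~\eqref{eq:box} and~\eqref{eq:D}, the mean of $wD-a$ at fixed $x$ is proportional to $I(x)$, except in the timelike case with $x<\rho$. There the integration runs from $\rho-x$ to $\rho+x$. The integrand is even in $x$ and vanishes for $y<0$, so the integral is $I(x)-I(-x)$, which is again zero. Finally, for timelike $e$ and $x=0$ we have $y=\rho$, $D=1$ and $a(\rho)=w(\rho)$. This completes the proof.

The simplest weight is $w=1$ above the threshold. Equation~\eqref{eq:a} then gives
\begin{equation}
a(y)=1-(y-y_c)\Bigl[\coth\rho-\frac{\psi(y)}{\psi'(y)}\Bigr]\,,\qquad y_c<y<y_c+2\rho\,.
\label{eq:step}
\end{equation}
When the whole range of integration is above the threshold, $\Lambda(x)=2B(\rho)\sinh\rho\;\psi(x)$. The weight therefore continues according to
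\begin{equation}
A(y)=A(y-2\rho)+B(\rho)\bigl[\psi(y)-\psi(y-2\rho)\bigr]\,,\qquad y>y_c+2\rho\,.
\label{eq:rec}
\end{equation}
The mean dilution of the selected sample, $\bar D=\av D$, is thus equal to $\av a$ and can be read off the top spectrum.

An upper cut on $y$ can also be imposed, within a sharp limit. Appendix~\ref{app:w} shows, for spacelike $e$, that relations of the form~\eqref{eq:main} exist within every window in $y$ longer than $2\rho$, and within no shorter window.

\subsection{Realistic Selections}

Let $R$ denote all visible particles that do not come from the stop under study. At fixed $v$, the decay is independent of $R$. We may therefore impose any cuts on $R$, and we may choose $e$, $y_c$ and $w$ as functions of $R$. It is only necessary that the region $y>y_c$ be accepted.

Let $\mathbf q$ be the total transverse momentum of $R$, and let $\uv e$ be a transverse unit vector. The missing transverse momentum is $-(\mathbf p_{tT}+\mathbf q)$, so
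\begin{equation}
p_{tT}\ge\mathbf p_t\cdot\uv e\,,\qquad
\met\ge(\mathbf p_t+\mathbf q)\cdot\uv e\,,\qquad
m_T^2\ge4\,(\mathbf p_\ell\cdot\uv e)\,(\mathbf p_t+\mathbf q)\cdot\uv e\,.
\end{equation}
Here $m_T$ is the transverse mass formed with a lepton in $R$, and the last inequality is used for $\mathbf p_\ell\cdot\uv e>0$. To derive it, write $m_T^2=2p_{\ell T}[\met+(\mathbf p_t+\mathbf q)\cdot\uv l]$, where $\uv l$ is the transverse direction of the lepton. Then bound $\met$ by the projection on the unit vector $2(\uv e\cdot\uv l)\uv e-\uv l$.

Lower cuts on all three variables are thus satisfied above a threshold on $\mathbf p_t\cdot\uv e$ that is computed from $R$. A pseudorapidity cut $|\eta_t|<\eta_0$ is included by taking
\begin{equation}
e=\frac{(\beta_0,\uv e)}{\sqrt{1-\beta_0^2}}\,,\qquad \beta_0=\frac1{\cosh\eta_0}\,,\qquad y_c\ge0\,,
\end{equation}
which confines the top to a cone of half-angle $\arccos\beta_0$ about $\uv e$. Sum rules for different $e$ can be added, so that one need not restrict the sample to a single half-space.

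Cuts on the individual jets from the top give an efficiency $\epsilon(u,\Omega,R)$. It depends only on observed momenta, and it can be removed by the dual-basis construction familiar from angular moment analyses~\cite{BCSD}. Write $h_\alpha=(1,\mathbf h)$ and define
\begin{equation}
G_{\alpha\beta}(u,R)=\int d\Gamma_0\;\epsilon\,h_\alpha h_\beta\,,\qquad
T_\alpha=(T_0,\mathbf T)=\sum_\beta (G^{-1})_{\alpha\beta}\,h_\beta\,.
\end{equation}
Equation~\eqref{eq:decay} gives $\av{\epsilon\,T_\alpha}=(1,\mathbf S)_\alpha$ at fixed $u$, $v$ and $R$. It follows that
\begin{equation}
\av{\epsilon\,w\,\mathbf T\cdot\uv s}=P\,\av{\epsilon\,a\,T_0}\,.
\label{eq:full}
\end{equation}
The two sides are estimated by plain sums over accepted events.

Equation~\eqref{eq:full} requires $G^{-1}$ to be bounded on the kinematically allowed part of $y>y_c$. The matrix $G$ is singular only if the accepted values of $\mathbf h$ lie in a plane, which includes the case that none are accepted. This can happen at large boosts if resolved jets are required, or if the top overlaps another object. One must then use jet substructure or a narrower cone.

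\subsection{Statistical Precision}

We now ask how much precision is lost by not knowing the stop spectrum. Take the step weight and $N$ signal events above the threshold, with $\epsilon=1$ there. Assume $y_c\ge0$ for spacelike $e$, or $y_c\ge\rho$ for timelike $e$. Appendix~\ref{app:w} shows that $|a|\le1$ and $\bar D>0$ under these conditions, for every stop spectrum. The estimator
\begin{equation}
\hat P=\frac{\sum_i\sigma_i}{\sum_i a(y_i)}
\end{equation}
is therefore consistent. At large $N$, its variance is
\begin{equation}
{\rm Var}\,\hat P=\frac{\av{(\sigma-Pa)^2}}{N\bar D^2}=\frac{3/\kappa^2-2P^2\av{aD}+P^2\av{a^2}}{N\bar D^2}\,.
\end{equation}

An analyst who knew $\bar D$ exactly could use $\hat P_0=\sum_i\sigma_i/(N\bar D)$, whose variance is $(3/\kappa^2-P^2\bar D^2)/(N\bar D^2)$. The two numerators differ by $P^2[{\rm Var}\,a-2\,{\rm Cov}(a,D)]$. Both $a$ and $D$ have mean $\bar D$ and modulus at most one, so each has variance at most $1-\bar D^2$. The difference is thus at most $3P^2(1-\bar D^2)$, and
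\begin{equation}
\frac{{\rm Var}\,\hat P}{{\rm Var}\,\hat P_0}\le1+\frac{\kappa^2P^2(1-\bar D^2)}{1-\kappa^2P^2\bar D^2/3}\le1+\kappa^2P^2\,.
\label{eq:cost}
\end{equation}
For the $b$ quark, the error increases by less than 8\%.

A forward-backward asymmetry, as used in Ref.~\cite{PW}, replaces $\sigma$ by $2\,{\rm sign}(\cos\theta_b)/\kappa_b$. Even with perfect calibration, its variance is $(4/\kappa_b^2-P^2\bar D^2)/(N\bar D^2)$. On the same events and with the same axis, the bound above gives
\begin{equation}
\frac{{\rm Var}\,\hat P}{{\rm Var}\,\hat P_{FB}}\le\frac34\,(1+\kappa_b^2)\simeq0.87\,.
\end{equation}
The sum rule is therefore more precise than the calibrated asymmetry for every stop spectrum. If $\hat P$ uses the optimal hadronic analyzer of Ref.~\cite{Tweedie}, for which $\kappa\gtrsim0.64$, the ratio is at most $(3/\kappa^2+3)/(4/\kappa_b^2-1)\lesssim0.42$. This further gain is due to that analyzer.

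The weight can also be optimized. Let $d(y)$ be the mean of $D$ at fixed $y$. At $P=0$, the choice $w=d$ above the threshold gives the variance $3/(N\kappa^2\av{d^2})$. This is the Cram\'er--Rao bound for the data $(y,\sigma)$ when the production model is known, since the likelihood is proportional to $1+P\,d(y)\,\mathbf h\cdot\uv s$. A simulation may be used to choose $w$. If it is wrong, the variance increases but Eq.~\eqref{eq:main} remains true.

\subsection{Benchmark Points}

Table~\ref{tab:bp} lists the constants for three spectra. The first is that of Ref.~\cite{PW}, now excluded but useful for comparison. The other two are taken from Ref.~\cite{Lahiri}. In an inclusive sample, the unweighted laboratory helicity runs from $P$ for stops at rest to $PB(\rho)$ for very fast stops~\cite{AGS}. For the first two spectra, the sum rules thus remove a dependence on production that spans a factor of three.

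\begin{table}[h]
\centering
\begin{tabular}{|c|c||c|c|c|}\hline
$M$ (GeV) & $m_\chi$ (GeV) & $\rho$ & $B(\rho)$ & $\coth\rho$\\ \hline\hline
340 & 100 & 0.55 & 0.35 & 2.00\\
900 & 700 & 0.50 & 0.32 & 2.17\\
1400 & 100 & 2.09 & 0.90 & 1.03\\ \hline
\end{tabular}
\caption{Constants entering the sum rules, for $m_t=172.5$~GeV.}
\label{tab:bp}
\end{table}

The heavy spectrum is especially simple. A pair-produced stop has energy at most $\sqrt s/2$, which for $e=(0,\uv e)$ gives $x\le2.30$ at 14~TeV. If the threshold on $\mathbf p_t\cdot\uv e$ is above 36~GeV, no top can reach $y_c+2\rho$. The sum rule then reduces exactly to
\begin{equation}
\av\sigma=P\,\av{1-(y-y_c)(\coth\rho-\tanh y)}\,,
\label{eq:heavy}
\end{equation}
with both averages taken over $y>y_c$. The masses enter only through $\coth\rho$, which is within about 3\% of its limiting value.

\section{From the Sum Rules to Stop Mixing}
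\label{sec:mix}

So far $\rho$ has been an input. In fact it is not needed, because the sum rule must hold at every threshold. Fix $e$, and suppose that all events with $y>y_0$ are accepted and that there are some. The beam energy is finite, so the spectrum has an endpoint $y_{\max}>y_0$.

Suppose that two pairs $(P,\rho)$ and $(P',\rho')$ satisfy the step-weight sum rule for all $y_c>y_0$. If $y_c$ is close enough to $y_{\max}$, Eq.~\eqref{eq:step} applies to both. Subtracting the two relations gives
\begin{equation}
(P-P')\av{1+(y-y_c)\frac{\psi(y)}{\psi'(y)}}=(P\coth\rho-P'\coth\rho')\av{y-y_c}\,,
\end{equation}
where the averages are conditional on $y>y_c$. As $y_c\to y_{\max}$, the average on the left tends to one and the average on the right tends to zero. Hence $P=P'$. Since $\av{y-y_c}>0$, it also follows that $\rho=\rho'$ unless $P=0$.

The selected events therefore determine $P$ uniquely, with no knowledge of masses or production. The endpoint serves only to prove uniqueness, and a fit would use all thresholds. For example, Eq.~\eqref{eq:heavy} is linear in $P$ and $P\coth\rho$ at each threshold.

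If $P=0$, then $\cos2\teff=0$ whatever the masses. Otherwise Eq.~\eqref{eq:P} requires one more quantity, which we take to be $M$. In direct pair production it follows from the recoil against initial-state radiation, an idea used in searches for compressed stops~\cite{ISR}. Let $\mathbf Q$ be the transverse momentum of the stop pair, measured from the recoil. The mean of $u$ at fixed $v$ is $v\cosh\rho$. In an inclusive sample with two hadronic tops, this gives
\begin{equation}
\av{(\mathbf p_t+\mathbf p_{\bar t})\cdot\uv Q}=\frac{m_t\cosh\rho}{M}\,\av{|\mathbf Q|}\,.
\end{equation}

This relation also has a version with cuts. Take a transverse $e=(0,\uv e)$, and suppose that all events with both tops above $y_c$ are accepted. For a smooth function $\phi(x)$ that vanishes below $y_c-\rho$, define
\begin{equation}
a_\phi(y)=\frac{2\sinh\rho}{\cosh y}\sum_{j\ge0}\Phi'\bigl(y-(2j+1)\rho\bigr)\,,\qquad \Phi(x)=\phi(x)\cosh x\,.
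\end{equation}
This weight vanishes below $y_c$. Its average over Eq.~\eqref{eq:box} telescopes to $\phi(x)$. The two stops decay independently, and $\mathbf Q\cdot\uv e=M(\sinh x_1+\sinh x_2)$. With $\tilde\phi(x)=\phi(x)\sinh x$, we obtain
\begin{equation}
M\av{a_{\tilde\phi}(y_1)\,a_\phi(y_2)+a_\phi(y_1)\,a_{\tilde\phi}(y_2)}=\av{\mathbf Q\cdot\uv e\;a_\phi(y_1)\,a_\phi(y_2)}\,.
\end{equation}
If $\uv e$ points along the recoil, this region has $\met>|\mathbf Q|+2m_t\sinh y_c$, so it is compatible with a missing-energy cut. The equation then fixes $M$, provided that $\phi\ge0$ and that some stop pairs lie in its support, which requires $y_c<\rho$.

Given $P$, $\rho$ and $M$, Eq.~\eqref{eq:P} has the solutions
\begin{equation}
2\teff=\arctan\frac{Pm_\chi}{p_\chi}\pm\arccos\frac{-PE_\chi}{\sqrt{p_\chi^2+P^2m_\chi^2}}\,.
\end{equation}
The two-fold ambiguity noted in Ref.~\cite{PW} remains. Converting $\teff$ into the stop mixing angle still requires the neutralino composition.

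\section{Discussion and Conclusions}
\label{sec:conc}

We have shown that the top helicity in stop decay can be measured without a model of stop production. In inclusive samples, the weight $B(Y)$ gives exact calibrations for both angles of Ref.~\cite{PW}. With cuts, the spectrum of the selected hadronic tops calibrates their own polarization, at a statistical cost bounded by Eq.~\eqref{eq:cost}. Parton distributions, corrections to production and indirect sources of stops all drop out. The argument applies equally to other two-body decays of a scalar into a top, such as those of a leptoquark or a charged Higgs boson.

We have performed no simulation and make no claim about the luminosity required. In particular, we have shown that $\rho$ and $M$ are determined, but we have not estimated their errors, and Eq.~\eqref{eq:cost} assumes that $\rho$ is known. Backgrounds must be subtracted from both sides of the sum rules. Detector resolution and wrong jet assignments are not included. The leptonic formula~\eqref{eq:lep} is inclusive only. The selection must contain a region $y>y_c$ as described in Section~\ref{sec:cuts}, and we have not shown this for the particular cuts of Ref.~\cite{PW}.

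Gluon emission in the stop decay smears $\rho$. In Section~\ref{sec:incl} this only replaces $\lambda$ by the stop-frame average of $PB(\rho)$. In Section~\ref{sec:cuts} it produces a correction of order $\alpha_s$, which we have not computed. That correction and the detector response are the natural next steps.

\appendix

\section{The Leptonic Moment}
\label{app:lep}

By Section~\ref{sec:incl}, we need the mean of $X=L\cdot k/U\cdot k$ for a top at rest with polarization $\lambda$ along $\uv z$, where $k=(1,-\uv z)$. Write $C_\xi=\cosh\xi$ and $S_\xi=\sinh\xi$. The neutrino energy is $(m_t^2-m_{b\ell}^2)/2m_t$, so the $b\ell$ system has rapidity $\xi=\ln(m_t/m_{b\ell})$. With orthogonal unit vectors $\uv d$ and $\uv r$,
\begin{equation}
U=(C_\xi,\,S_\xi\uv d)\,,\qquad L=c\,(S_\xi,\,C_\xi\uv d)+\sqrt{1-c^2}\,(0,\uv r)\,.
\end{equation}
The lepton momentum is $m_{b\ell}(U+L)/2$. Setting its energy equal to $(m_W^2+m_{b\ell}^2)/2m_t$ gives the value of $c$ quoted in the text.

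At fixed $m_{b\ell}$, only the orientation of the decay is random, with weight $1+\lambda\,\uv p_\ell\cdot\uv z$. Equivalently, we may hold the decay fixed and average over $\uv z$. Let $t=\uv d\cdot\uv z$ and $t'=\uv r\cdot\uv z$. Then
\begin{equation}
X=\frac{c\,(S_\xi+tC_\xi)+\sqrt{1-c^2}\;t'}{C_\xi+tS_\xi}\,,\qquad
\uv p_\ell\cdot\uv z=\frac{(S_\xi+cC_\xi)\,t+\sqrt{1-c^2}\;t'}{C_\xi+cS_\xi}\,.
\end{equation}
At fixed $t$, the mean of $t'$ is zero and the mean of $t'^2$ is $(1-t^2)/2$. The remaining averages, over $t$ uniform on $[-1,1]$, are
\begin{equation}
\av{\frac{S_\xi+tC_\xi}{C_\xi+tS_\xi}}=B(\xi)\,,\qquad
\av{t\,\frac{S_\xi+tC_\xi}{C_\xi+tS_\xi}}=\frac{B'(\xi)}2\,,\qquad
\av{\frac{1-t^2}{C_\xi+tS_\xi}}=\frac{B(\xi)}{S_\xi}\,,
\end{equation}
where $B'(\xi)=2(\xi\coth\xi-1)/S_\xi^2$. Each follows by polynomial division from $\av{1/(C_\xi+tS_\xi)}=\xi/S_\xi$. The first gives the offset $cB(\xi)$. The other two give $\av{X\,\uv p_\ell\cdot\uv z}=K$, which proves Eq.~\eqref{eq:lep}.

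\section{Properties of the Weights}
\label{app:w}

\paragraph{Bound on $a$.}
Take the step weight, with $y_c\ge0$ for spacelike $e$ or $y_c\ge\rho$ for timelike $e$. For $y_c<y<y_c+2\rho$, Eq.~\eqref{eq:step} reads
\begin{equation}
1-a=\frac{(y-y_c)\,\psi'(y-\rho)}{\sinh\rho\;\psi'(y)}\ge0\,.
\end{equation}
If $y\ge\rho$, this is at most $2\rho/\sinh\rho\le2$. If $y<\rho$, which occurs only for spacelike $e$, it is at most $y(\coth y-\tanh y)=2y/\sinh2y\le1$. Hence $|a|\le1$ on the first interval.

For $y>y_c+2\rho$, the last term of Eq.~\eqref{eq:rec} satisfies
\begin{equation}
0\le2B(\rho)\sinh\rho\;\psi'(y-\rho)\le2\sinh\rho\;\psi(y-\rho)=\psi'(y)-\psi'(y-2\rho)\,.
\end{equation}
The second inequality uses $B(\rho)<\tanh\rho\le\tanh(y-\rho)$ in the spacelike case, and $B<1$ in the timelike case. By induction, $|A|\le\psi'$ for all $y>y_c$.

\paragraph{Positivity of $\bar D$.}
At fixed $x$, the contribution to $\bar D$ is a positive multiple of the integral of $f(y)=\cosh\rho\;\psi(y)-\psi(x)$ over the part of the physical interval above $y_c$. If $x\le0$ for spacelike $e$, or $x<\rho$ for timelike $e$, then $f$ is positive there. Otherwise $f$ is increasing on $[x-\rho,x+\rho]$, and its integral over that interval is $2B(\rho)\sinh^2\!\rho\;\psi(x)>0$. Its integral over any upper part of the interval is then positive as well. Thus every $x$ that contributes events contributes positively.

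\paragraph{Finite windows.}
Let $e$ be spacelike, and let $w$ and $a$ both vanish outside $(y_1,y_2)$. Equation~\eqref{eq:main} holds for all stop velocities and all $P$ if and only if Eq.~\eqref{eq:diff} holds.

Suppose first that $y_2-y_1>2\rho$. Choose a smooth $\phi$ supported in $(y_1+\rho,\,y_2-\rho)$, and set $V(y)=\phi(y+\rho)-\phi(y-\rho)$ and $w=(V/\psi')'$. Equation~\eqref{eq:a} gives
\begin{equation}
A(y)=\phi'(y+\rho)+\phi'(y-\rho)-V(y)\coth\rho\,,
\end{equation}
so both weights are supported in the window.

Suppose instead that $y_2-y_1<2\rho$. For the values of $x$ with $x-\rho<y_1$ and $x+\rho>y_2$, Eq.~\eqref{eq:diff} reduces to $J(y_2)\,\psi'(x)=0$. Hence $V$ vanishes outside the window. Taking $x+\rho$ inside the window now gives $A=V'-V\coth\rho$. Taking $x-\rho$ inside the window gives $-A=V'+V\coth\rho$. Therefore $V'=0$, and $w$ and $a$ vanish identically.

\begin{thebibliography}{99}

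\bibitem{PW} M.~Perelstein and A.~Weiler, JHEP {\bf 0903}, 141 (2009) [arXiv:0811.1024].

\bibitem{Shelton} J.~Shelton, Phys.\ Rev.\ D {\bf 79}, 014032 (2009) [arXiv:0811.0569].

\bibitem{KSW} D.~Krohn, J.~Shelton and L.-T.~Wang, arXiv:0909.3855.

\bibitem{Berger} E.~L.~Berger, Q.-H.~Cao, J.-H.~Yu and H.~Zhang, arXiv:1207.1101.

\bibitem{Tweedie} B.~Tweedie, Phys.\ Rev.\ D {\bf 90}, 094010 (2014) [arXiv:1401.3021].

\bibitem{BMN} B.~Bhattacherjee, S.~K.~Mandal and M.~Nojiri, arXiv:1211.7261.

\bibitem{BGHN} G.~B\'elanger, R.~M.~Godbole, L.~Hartgring and I.~Niessen, arXiv:1212.3526.

\bibitem{Lahiri} J.~Lahiri, arXiv:2111.14286.

\bibitem{AGS} Arunprasath~V., R.~M.~Godbole and R.~K.~Singh, arXiv:1612.03803.

\bibitem{CJS} S.~Y.~Choi, J.~H.~Jeong and J.~H.~Song, arXiv:1903.00166.

\bibitem{KSSY} S.~Kawabata, Y.~Shimizu, Y.~Sumino and H.~Yokoya, arXiv:1107.4460 and arXiv:1305.6150.

\bibitem{AFK} K.~Agashe, R.~Franceschini and D.~Kim, arXiv:1209.0772; K.~Agashe, R.~Franceschini, S.~Hong and D.~Kim, arXiv:1512.02265.

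\bibitem{muons} S.~Hayakawa, Phys.\ Rev.\ {\bf 108}, 1533 (1957); P.~Lipari, Astropart.\ Phys.\ {\bf 1}, 195 (1993).

\bibitem{Ai} T.~Ai, Q.~Bi, Y.~He, Z.~Li, J.~Liu and X.-P.~Wang, arXiv:2607.28346.

\bibitem{BCSD} F.~Beaujean, M.~Chrz\k{a}szcz, N.~Serra and D.~van Dyk, arXiv:1503.04100.

\bibitem{ISR} H.~An and L.-T.~Wang, arXiv:1506.00653; S.~Macaluso, M.~Park, D.~Shih and B.~Tweedie, arXiv:1506.07885.

\end{thebibliography}

\end{document}
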